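\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\M{{\bf M}}
\def\one{{\bf 1}}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\re{{\rm Re}\,}

\title{On projective orbits of truncated convolution operators:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of Shkarin's theorem that the
projective orbits of a finite tuple of truncated convolution
operators on $L^1[0,1]$ are nowhere dense in the weak topology. The
proof extends to all tuples commuting with the Volterra operator on
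$L^p[0,1]$, $1\leq p<\infty$, which answers a question of Shkarin.
We also shorten the proof that truncated convolution operators can
have irregular vectors.
\end{abstract}

\section{Introduction}\label{s1}

The scalar field $\K$ is $\R$ or $\C$. We write $\N=\{1,2,\dots\}$,
$\Z_+=\N\cup\{0\}$, $\R_+=[0,\infty)$ and $L^p=L^p[0,1]$, and $L(X)$
denotes the algebra of bounded operators on a Banach space $X$. The
{\it projective orbit} of $f\in X$ under commuting operators
$T_1,\dots,T_n\in L(X)$ is the set
$$
\{wT_1^{k_1}\dots T_n^{k_n}f:w\in\K,\ k_j\in\Z_+\}.
$$
The tuple is {\it supercyclic} if one of its projective orbits is
norm dense, and {\it weakly supercyclic} if one is weakly dense; see
\cite{bm,feld} for background. A set is {\it weakly nowhere dense}
if its weak closure contains no non-empty weakly open set.

Let $\M$ be the space of finite $\K$-valued Borel measures on
$[0,1)$. For $\mu,\nu\in\M$, let $\mu*\nu$ be their convolution
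restricted to $[0,1)$. This product makes $\M$ a commutative
algebra, whose unit is the point mass $\delta$ at $0$, and $\mu^k$
denotes a power in this algebra. Identifying an absolutely
continuous measure with its density, we regard $L^1$ as an ideal of
$\M$. The {\it truncated convolution operators} are the members of
$$
\A=\{C_\mu:\mu\in\M\},\ \ \text{where}\ \ C_\mu f=\mu*f.
$$
They are bounded on each $L^p$, since
$\|\mu*f\|_p\leq\|\mu\|\|f\|_p$. The constant function $\one$ gives
the Volterra operator
$$
Vf(x)=(\one*f)(x)=\int_0^x f(t)\,dt.
$$

Le\'on-Saavedra and Piqueras-Lerena \cite{lp} (for $p=2$) and
Gallardo-Guti\'errez and Montes-Rodr\'{\i}guez \cite{gm} (for $1\leq
p<\infty$) showed that $V$ is not supercyclic on $L^p$. Weak
supercyclicity was ruled out for $V$ by Montes-Rodr\'{\i}guez and
Shkarin \cite{ms1}, and for every single operator commuting with $V$
by Shkarin \cite{sh1}. For tuples, Shkarin \cite[Theorem~1.1]{sh2}
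obtained the following result. Our main purpose is to give a simple
proof of it.

\begin{theorem}\label{main} For any $T_1,\dots,T_n\in\A$ and any
$f\in L^1$, the projective orbit of $f$ under $T_1,\dots,T_n$ is
weakly nowhere dense in $L^1$.
\end{theorem}

The proof in \cite{sh2}, which is the only earlier one we know,
commutes $T_1^{k_1}\dots T_n^{k_n}$ with multiplication by the
independent variable. This produces an identity that is affine in the
exponents $k_j$, and a contradiction is reached by making the
exponents large. That step fails when the terms carrying the
exponents can cancel each other, and much of the work in \cite{sh2}
goes into this case. It requires Cartwright's theorem on entire
functions of completely regular growth, logarithms in $\A$, and an
induction over semigroups with continuous parameters. The Titchmarsh
convolution theorem is used throughout.

We borrow the starting point from \cite{sh1,sh2}: formula
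(\ref{key}) below is a version of the identity in the proof of
\cite[Lemma~2.5]{sh2}. The new step is to eliminate the exponents
instead of estimating them. The identity says that finitely many
fixed operators take linearly dependent values at each point of the
orbit. Hence a weakly continuous determinant vanishes there, and one
exponential function shows that it does not vanish identically.
Cancellation is then harmless, and none of the tools just listed is
needed. The complete proof occupies Sections~\ref{s2} and~\ref{s3}.

The remaining sections are supplements. A few more lines give the
next theorem, which answers \cite[Question~5.3]{sh2} and
\cite[Problem~4.2]{sh1} in the negative.

\begin{theorem}\label{comm} Let $1\leq p<\infty$ and let
$T_1,\dots,T_n\in L(L^p)$ commute with $V$. Then every projective
orbit of $T_1,\dots,T_n$ is weakly nowhere dense in $L^p$. In
particular, this tuple is not weakly supercyclic.
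\end{theorem}

Since the values of the exponents play no role, we also recover the
two results of \cite{sh2} on semigroups with continuous parameters
(Proposition~1.4 and Theorem~4.1 there). The Riemann--Liouville
operators are given by $V^zf=r_z*f$, where $r_z(x)=x^{z-1}/\Gamma(z)$
and $\re z>0$.

\begin{proposition}\label{cont} For each $f\in L^1$, the following
sets are weakly nowhere dense in $L^1$:
\begin{itemize}
\item[\rm(a)] $\{wV^zf:w\in\C,\ \re z>0\}$, where $\K=\C$;
\item[\rm(b)] $\{wT^{[t]}f:w\in\K,\ t\in G\}$, where
$G=\R_+^l\times\Z_+^{n-l}$ and $\{T^{[t]}\}_{t\in G}\subseteq\A$ is
a strongly continuous semigroup of operators with dense range on
$L^1$.
\end{itemize}
\end{proposition}

Finally, we reprove \cite[Theorem~1.5]{sh2} on {\it irregular
vectors}, that is, vectors whose orbit is unbounded and has a
subsequence tending to $0$. Here $C_0[0,1]$ is the space of
continuous functions on $[0,1]$ vanishing at $0$, with the uniform
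norm.

\begin{theorem}\label{irr} Some $T\in\A$ and $f\in C_0[0,1]$ satisfy
$$
\liminf_{n\to\infty}\|T^nf\|_\infty=0\ \ \text{and}\ \
\limsup_{n\to\infty}\|T^nf\|_1=\infty.
$$
\end{theorem}

\section{An algebraic obstacle to weak supercyclicity}\label{s2}

The first lemma rests on the fact that linear independence survives
along a line, apart from finitely many values of the parameter. This
is a standard device in the study of locally linearly dependent
operators; see, for instance, \cite{bs}.

\begin{lemma}\label{det} Let $A_0,\dots,A_m:X\to Y$ be bounded
operators between Banach spaces. If $A_0u,\dots,A_mu$ are linearly
independent for some $u\in X$, then the set
$$
Z=\{g\in X:A_0g,\dots,A_mg\ \text{are linearly dependent}\}
$$
is weakly nowhere dense in $X$.
\end{lemma}

\begin{proof} Choose continuous linear functionals
$\phi_0,\dots,\phi_m$ on $Y$ such that $(\phi_i(A_ju))_{i,j=0}^m$ is
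the identity matrix, and put
$$
\Delta(g)=\det\bigl(\phi_i(A_jg)\bigr)_{i,j=0}^m.
$$
The function $\Delta$ is weakly continuous and vanishes on $Z$. Thus
$\Delta^{-1}(0)$ is a weakly closed set containing $Z$. For every
$g\in X$, $\Delta(g+tu)$ is a monic polynomial in $t$, so it is
non-zero for all small $t\neq0$. Hence $\Delta^{-1}(0)$ has empty
interior.
\end{proof}

Let $M$ be multiplication by the independent variable:
$Mg(x)=xg(x)$.

\begin{lemma}\label{ode} Let $1\leq p<\infty$, let $a\in L^1$ be
non-zero and let $E$ be a finite dimensional subspace of $L^1$. Then
the set
$$
\{g\in L^p:a*Mg=b*g\ \text{for some}\ b\in E\}
$$
is weakly nowhere dense in $L^p$.
\end{lemma}

\begin{proof} The operator $V$ on $L^1$ is injective because
$(Vh)'=h$ almost everywhere, and quasinilpotent because
$V^{k+1}h=(x^k/k!)*h$. For $\lambda\in\R$ let
$u_\lambda(x)=e^{\lambda x}$. Then
\begin{equation}\label{exp}
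Mu_\lambda=u_\lambda*u_\lambda\ \ \text{and}\ \
h*u_\lambda=\sum_{k=0}^\infty\lambda^kV^{k+1}h=(I-\lambda V)^{-1}Vh
\ \ \text{for}\ h\in L^1.
\end{equation}
In particular, convolution with $u_\lambda$ is injective on $L^1$.

A non-zero polynomial in $V$ is a power of $V$ times an invertible
operator, and so is injective. Therefore $Va,V^2a,\dots$ are
linearly independent and cannot all lie in $E$. By (\ref{exp}) they
are the Taylor coefficients of $\lambda\mapsto a*u_\lambda$. Since
$E$ is closed, we can fix $u=u_\lambda$ with $a*u\notin E$.

Take a basis $h_1,\dots,h_m$ of $E$ and define $A_j:L^p\to L^1$ by
$A_0g=a*Mg$ and $A_jg=h_j*g$ for $1\leq j\leq m$. By (\ref{exp}), the
vectors $A_0u,\dots,A_mu$ are obtained by convolving the linearly
independent vectors $a*u,h_1,\dots,h_m$ with $u$. Hence they are
linearly independent. On the other hand, $A_0g,\dots,A_mg$ are
linearly dependent for each $g$ in our set. It remains to apply
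Lemma~\ref{det}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s3}

Extend $M$ to $\M$ by letting $M\mu$ be the measure $x\,d\mu(x)$.
Then $M$ obeys the Leibniz rule
\begin{equation}\label{leib}
M(\mu*\nu)=(M\mu)*\nu+\mu*(M\nu),
\end{equation}
since both sides assign the value
$\iint_{s+t\in B}(s+t)\,d\mu(s)\,d\nu(t)$ to a Borel set
$B\subseteq[0,1)$.

Write $T_j=C_{\mu_j}$, and divide the projective orbit into $2^n$
parts according to which exponents are zero. A finite union of
nowhere dense sets is nowhere dense, and in each part we can discard
the operators with zero exponent. So it suffices to treat, for
arbitrary $n\geq0$, the set
$$
O_+=\{wf*\mu_1^{k_1}*{\dots}*\mu_n^{k_n}:w\in\K,\ k_j\in\N\}.
$$
Put $\mu_0=f$ and
\begin{equation}\label{ab}
a=\mu_0*{\dots}*\mu_n,\qquad
b_j=\mu_0*{\dots}*\mu_{j-1}*(M\mu_j)*\mu_{j+1}*{\dots}*\mu_n
\ \ \ (0\leq j\leq n).
\end{equation}
Each of these products has $f$ or $Mf$ as a factor, and so belongs to
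$L^1$. Let $g=wf*\mu_1^{k_1}*{\dots}*\mu_n^{k_n}\in O_+$ and
$\nu=w\mu_1^{k_1-1}*{\dots}*\mu_n^{k_n-1}$, an empty product being
$\delta$. Then $g=\nu*a$, while (\ref{leib}) gives
$Mg=\nu*(b_0+k_1b_1+{\dots}+k_nb_n)$. Consequently
\begin{equation}\label{key}
a*Mg=(b_0+k_1b_1+{\dots}+k_nb_n)*g.
\end{equation}
If $a=0$, then $O_+=\{0\}$. If $a\neq0$, then $O_+$ is weakly
nowhere dense by (\ref{key}) and Lemma~\ref{ode}, applied with
$E={\rm span}\,\{b_0,\dots,b_n\}$. \qed

\section{Proofs of Theorem~\ref{comm} and Proposition~\ref{cont}}

\begin{proof}[Proof of Theorem~\ref{comm}] Let $\mu_j=T_j\one\in
L^p\subseteq\M$. We need the well-known identity (see \cite{erd,ms2}
on the commutant of $V$)
$$
VT_jh=\mu_j*h\ \ \text{for}\ h\in L^p.
$$
For $h=V^k\one$ both sides equal $V^{k+1}\mu_j$, and the general
case follows from the density of the polynomials. As $V$ is
injective, the identity also shows that the $T_j$ commute with each
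other.

As in Section~\ref{s3}, it is enough to consider the vectors
$g=wT_1^{k_1}\dots T_n^{k_n}f$ with all $k_j\geq1$. For
$N=k_1+{\dots}+k_n$ we have
$V^Ng=wf*\mu_1^{k_1}*{\dots}*\mu_n^{k_n}$. Define $a$ and $b_j$ by
(\ref{ab}). If $a=0$, then $V^Ng=0$, so every such $g$ is zero.
Suppose that $a\neq0$. Since $M\one=\one*\one$, (\ref{leib}) yields
$MV^Ng=V^N(Mg+NVg)$. Applying (\ref{key}) to $V^Ng$ and cancelling
the injective operator $V^N$, we get
$$
a*Mg=(b_0+k_1b_1+{\dots}+k_nb_n-NVa)*g.
$$
Now use Lemma~\ref{ode} with $E={\rm span}\,\{b_0,\dots,b_n,Va\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cont}] We may assume that
$f\neq0$.

(a) Since $Mr_z=zVr_z$, (\ref{leib}) shows that $g=wV^zf$ satisfies
$f*Mg=(Mf+zVf)*g$. Apply Lemma~\ref{ode} with $a=f$ and
$E={\rm span}\,\{Mf,Vf\}$.

(b) Write $T^{[t]}=C_{\nu_t}$. Since $C_\mu$ determines $\mu$, we
have $\nu_0=\delta$ and $\nu_{s+t}=\nu_s*\nu_t$. Let $e_1,\dots,e_n$
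be the standard basis of $\R^n$, put $\mu_j=\nu_{e_j}$, and define
$a$ and $b_j$ by (\ref{ab}). Suppose that $t\in G$ has rational
coordinates, and let $\rho_j=\nu_{t_je_j}$. For each $j$ there are
$\eta\in\M$, $q\in\N$ and $r\in\Z_+$ with $t_j=r/q$, $\mu_j=\eta^q$
and $\rho_j=\eta^r$. By (\ref{leib}),
$$
\mu_j*M\rho_j=r\eta^{q+r-1}*M\eta=t_j\rho_j*M\mu_j.
$$
Applying (\ref{leib}) to $g=wT^{[t]}f=wf*\rho_1*{\dots}*\rho_n$, we
obtain
$$
a*Mg=(b_0+t_1b_1+{\dots}+t_nb_n)*g.
$$
By strong continuity this holds for all $t\in G$, and in view of
Lemma~\ref{ode} we only have to check that $a\neq0$. Let
$S=T^{[e_1+{\dots}+e_n]}$. If $a=0$, then $f*Sh=a*h=0$ for all $h\in
L^1$. Since $S$ has dense range, this forces $Vf=f*\one=0$, whereas
$f\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{irr}}

Let $X=L^1\times C_0[0,1]$ and $R_a=I+C_a\in\A$ for $a\in L^1$. The
statement of the next lemma, and the category argument that follows
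it, are due to Shkarin \cite[Section~5]{sh2}. He derives the lemma
from two theorems of \cite{bms} on the asymptotics of orbits. We
prove it directly.

\begin{lemma}\label{dense} The pairs $(a,f)$ with
$\|R_a^nf\|_1\to\infty$ are dense in $X$, and so are the pairs
$(a,f)$ with $\|R_a^nf\|_\infty\to0$.
\end{lemma}

\begin{proof}[Deduction of Theorem~\ref{irr} from Lemma~\ref{dense}]
The maps $(a,f)\mapsto R_a^nf$ from $X$ to $C_0[0,1]$ are
continuous. So for each $N\in\N$ the sets
$$
\bigcup_{n>N}\{(a,f):\|R_a^nf\|_1>N\}\ \ \text{and}\ \
\bigcup_{n>N}\{(a,f):\|R_a^nf\|_\infty<1/N\}
$$
are open, and Lemma~\ref{dense} shows that they are dense. By
Baire's theorem some pair $(a,f)$ lies in all of them. Then $T=R_a$
and $f$ have the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dense}] The set
$\{(a,f)\in X:a*f\neq0\}$ is open. It is also dense, as it contains
all pairs of non-zero polynomials lying in $X$. Hence the pairs such
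that $a*f\neq0$ and $a$ vanishes near $0$ are dense in $X$. For such
a pair, $C_a^r=0$ for some $r\in\N$, and
$$
R_a^nf=\sum_{j=0}^{r-1}\binom nj C_a^jf.
$$
This polynomial in $n$ is non-constant because $C_af\neq0$.
Therefore $\|R_a^nf\|_1\to\infty$.

The pairs of polynomials $(a,f)$ with $a(0)=-1$ and $f(0)=0$ are
dense in $X$ as well. Fix such a pair. For a polynomial $h$, let
$\widehat h(s)=\int_0^\infty e^{-sx}h(x)\,dx$ for $\re s>0$. The
transform of $x^j$ is $j!\,s^{-j-1}$. Thus, uniformly in the
half-plane $\re s\geq1$, we have $\widehat f(s)=O(|s|^{-2})$,
$\widehat a(s)=-s^{-1}+O(|s|^{-2})$ and
$$
|1+\widehat a(s)|^2=1-\frac{2\,\re s+O(1)}{|s|^2}.
$$
Choose $\sigma\geq1$ so large that $|1+\widehat a(s)|<1$ whenever
$\re s=\sigma$. The function $R_a^nf$ is a polynomial vanishing at
$0$, and its transform is $(1+\widehat a)^n\widehat f$. By Fourier
inversion on the line $\re s=\sigma$,
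$$
\|R_a^nf\|_\infty\leq\frac{e^\sigma}{2\pi}\int_\R
|1+\widehat a(\sigma+iy)|^n\,|\widehat f(\sigma+iy)|\,dy,
$$
and the right-hand side tends to $0$ by dominated convergence.
\end{proof}

\end{document}
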